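\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\textbf{Optimal Clustered 3-Colouring of\\ Minor-Free Graphs with Bounded Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that graphs of maximum degree $\Delta$ excluding a fixed minor can be 3-coloured so that every monochromatic component has $O(\Delta)$ vertices. The best previous bound was $O(\Delta^5)$, due to Dujmovi\'c, Esperet, Morin, Walczak and Wood. We give a matching lower bound for $K_5$-minor-free graphs, which settles the dependence on $\Delta$ for every excluded complete minor. We also prove that graphs of layered treewidth $k$ and maximum degree $\Delta$ can be 3-coloured with monochromatic components of size $O(k\Delta)$. This improves on $O(k^3\Delta^2)$ and is again tight. The main tool is a new structure, called a \defn{transverse layering}, which is obtained by running the separator induction for tree-partitions in all layers of a graph at once.
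\end{abstract}

\section{Introduction}

Clustered colouring\footnote{Colourings need not be proper. A \defn{monochromatic component} is a component of the subgraph induced by one colour class. A colouring has \defn{clustering} $c$ if no monochromatic component has more than $c$ vertices.} relaxes proper colouring by allowing monochromatic components of bounded size. The relaxation often makes it possible to find the exact number of colours needed for a graph class, as in the clustered version of Hadwiger's Conjecture \cite{DEMW}. Once the number of colours is known, it remains to determine how large the monochromatic components must be.

This paper answers the second question for graphs of maximum degree $\Delta$ that exclude a fixed complete minor. Alon, Ding, Oporowski and Vertigan \cite{ADOV} used tree-partitions to 4-colour such graphs with clustering $O(\Delta)$. Triangulated grids show that two colours cannot give bounded clustering. Whether three colours suffice was asked for planar graphs in \cite{KMRV,LMST}. Esperet and Joret \cite{EJ} showed that they suffice on every fixed surface, and Liu and Oum \cite{LO} extended this to every excluded minor. Neither proof gives a polynomial bound in $\Delta$. Liu and Wood \cite{LW} obtained a polynomial bound for graphs of bounded layered treewidth. Dujmovi\'c, Esperet, Morin, Walczak and Wood \cite{DEMWW} then proved the bounds $O(k^3\Delta^2)$ for layered treewidth $k$ and $O(\Delta^5)$ for an excluded minor. To our knowledge these are the best previous bounds, and the correct exponent of $\Delta$ was open in both settings. We show that it is 1.

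\textbf{Minor-closed classes:}
For fixed $h$, every $K_h$-minor-free graph of maximum degree $\Delta$ is 3-colourable with clustering $O(\Delta)$, and this is tight for every $h\geq5$ (Theorem~\ref{MinorFree}). So the bound that Alon et al.\ obtained with four colours holds with three. For $h\leq4$ these graphs are properly 3-colourable.

\textbf{Layered treewidth:}
Every graph of layered treewidth $k$ and maximum degree $\Delta$ is 3-colourable with clustering $O(k\Delta)$ (Theorem~\ref{Layered}). This is tight whenever $k\geq4$ and $\Delta\geq k^2$ (Corollary~\ref{Tight}). The upper bound applies to classes that are not minor-closed, such as graphs drawn on a surface with few crossings on each edge (Corollary~\ref{Drawings}).

\textbf{Transverse layerings:}
Our starting point is the induction that Campbell et al.\ \cite{UTW} use to establish product structure for graphs of bounded treewidth. It extends an argument by the referee of \cite{DO}. In a graph of treewidth $k$, a prescribed set $R$ is enlarged by separators to a part of size $O(|R|)$, so that each remaining piece sees only $O(k)$ of its vertices. One then continues inside each piece. We perform this step in all layers simultaneously, which produces a second layering that crosses the first in small pieces (Theorem~\ref{Transverse}). The new ingredient is a weighting that keeps the separators in different layers compatible. To handle excluded minors we borrow a second idea from \cite{UTW}: there are few disjoint connected subgraphs with many neighbours in a given set, so a small set meets them all.

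\section{Preliminaries}

\subsection{Basic Definitions}

Graphs are finite and simple. Let $\NN\coloneqq\{1,2,\dots\}$. Throughout, $\Delta\in\NN$. For $X\subseteq V(G)$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We identify a component with its vertex-set when convenient. A graph is \defn{$H$-minor-free} if no graph isomorphic to $H$ can be obtained from it by deleting vertices, deleting edges and contracting edges. For $d\in\ZZ$, let
\[
m(d)\coloneqq 2\ \text{ if $d$ is even},\qquad m(d)\coloneqq 3\ \text{ if $d$ is odd}.
\]
Constants are not optimised.

\subsection{Tree-Decompositions}

A \defn{tree-decomposition} of $G$ consists of a tree $T$ and \defn{bags} $W_x\subseteq V(G)$ for $x\in V(T)$, with two properties. For each vertex $v$, the nodes $x$ with $v\in W_x$ form a non-empty subtree \defn{$T_v$}. For each edge $uv$, the subtrees $T_u$ and $T_v$ meet. The \defn{adhesion set} of an edge $xy$ of $T$ is $W_x\cap W_y$. The \defn{torso} at $x$ is obtained from $G[W_x]$ by making the adhesion set of each edge at $x$ a clique.

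A subtree $S$ of a rooted tree is \defn{slim} if at most one node outside $S$ has its parent in $S$. We call that node, if it exists, the \defn{exit} of $S$. A slim subtree has at most two neighbours, namely its exit and the parent of its root. The next lemma combines greedy splitting of a weighted tree with closure under lowest common ancestors. Both are standard, but we need the local estimate (iii).

\begin{lem}\label{Tree}
Let $T$ be a rooted tree with non-negative node weights $w$, and let $k>0$. Then there is a set $J\subseteq V(T)$ such that:
\begin{enumerate}[\upshape(i)]
\item each component of $T-J$ is slim and has weight at most $k$;
\item $|J|\leq 2w(T)/k$;
\item $|J\cap V(S)|\leq 2w(S)/k+2$ for every slim subtree $S$ of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
While the remaining tree has weight greater than $k$, choose a deepest node $x$ whose remaining subtree $P_x$ has weight greater than $k$, mark $x$, and remove $P_x$. Let $M$ be the set of marked nodes. Each component of $T-M$ is the final remainder or a component of some $P_x-x$, so it has weight at most $k$. Call a node \defn{active} if it is marked or has a marked descendant. Let $J$ consist of $M$ and all nodes with at least two active children.

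Suppose that two nodes of $J$ have their parents in the same component of $T-J$. Both are active, so their lowest common ancestor lies in that component and has two active children, which is impossible. This proves (i).

Let $S$ be slim. The subtrees $P_x$ with $x\in M\cap V(S)$ are disjoint, and any of them not contained in $S$ contains the exit. Thus $|M\cap V(S)|\leq w(S)/k+1$. The active nodes among $S$ and its exit, if there are any, form a rooted tree. Each leaf of this tree is in $M\cap V(S)$ or is the exit, so at most $|M\cap V(S)|$ of its nodes have two or more children. Hence $|J\cap V(S)|\leq2|M\cap V(S)|$, which proves (iii). Taking $S=T$ and using $|M|\leq w(T)/k$ gives (ii).
\end{proof}

\subsection{Layerings}

A \defn{layering} of $G$ is a partition $(V_0,V_1,\dots)$ of $V(G)$ into possibly empty \defn{layers}, such that each edge lies within one layer or joins consecutive layers. Put $V_i\coloneqq\emptyset$ for $i<0$. A layering is \defn{$k$-narrow} if $G$ has a tree-decomposition in which every bag has at most $k$ vertices in each layer. The \defn{layered treewidth} of $G$ is the least $k$ for which $G$ has a $k$-narrow layering \cite{DMW}. This parameter does not increase under taking subgraphs. Merging the layers of a $k$-narrow layering in consecutive groups of $p$ gives a $pk$-narrow layering.

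We briefly explain why the known results on tree-partitions do not suffice. A graph of treewidth $k$ and maximum degree $\Delta$ has a partition, indexed by a tree, with parts of size $O(k\Delta)$ \cite{DO}. If graphs of bounded layered treewidth had such a partition with $O(\Delta)$ vertices of each part in each layer, then a brick-wall pattern would 3-colour them with clustering $O(\Delta)$. However, no bound on the number of vertices per part and layer is possible, even for planar graphs of maximum degree 5 \cite{DJMMW}. We therefore give up the tree, and retain only the depth of each part.

\section{Transverse Layerings}

This section proves our main tool and applies it to graphs of bounded layered treewidth. We say that the layering $(L_0,L_1,\dots)$ below is \defn{transverse} to $(V_0,V_1,\dots)$.

\begin{thm}\label{Transverse}
Let $k,\Delta\in\NN$. Let $G$ be a graph of maximum degree at most $\Delta$ with a $k$-narrow layering $(V_0,V_1,\dots)$, and let $A_0\subseteq V(G)$. Then $G$ has a layering $(L_0,L_1,\dots)$ with $A_0\subseteq L_0$ and $|L_0|\leq13|A_0|$, such that for all $d,i\geq0$, each component of $G[L_{d+1}\cap(V_i\cup V_{i+1})]$ has at most $2\cdot10^6k\Delta$ vertices and at most $2500k$ neighbours in $L_d$.
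\end{thm}

Separators chosen for one pair of layers add vertices to the neighbouring pairs. These may call for further separators, and so on. To stop this effect from accumulating, each vertex is counted in every layer, with a weight that decays with distance. This is in the spirit of fractional cascading \cite{CG}. We use the weight
\[
\omega(r)\coloneqq(1+|r|)^{-2}\qquad(r\in\ZZ),
\]
which has the following familiar properties, for all $r,i,\ell\in\ZZ$:
\begin{equation}\label{Kernel}
\sum_{j\in\ZZ}\omega(j)\leq3,\qquad
\omega(r\pm1)\leq4\omega(r),\qquad
\sum_{j\in\ZZ}\omega(i-j)\,\omega(j-\ell)\leq24\,\omega(i-\ell).
\end{equation}
For the third inequality, note that one of $|i-j|$ and $|j-\ell|$ is at least $|i-\ell|/2$. So the $j$-th term is at most $4\omega(i-\ell)\big(\omega(i-j)+\omega(j-\ell)\big)$. An exponential weight would not satisfy this inequality with any constant.

Fix $G$ and $(V_0,V_1,\dots)$ as in Theorem~\ref{Transverse}. Fix a tree-decomposition $(W_x:x\in V(T))$ showing that the layering is $k$-narrow, and root $T$ arbitrarily. Write $\lambda(v)\coloneqq i$ for $v\in V_i$. A vertex $v$ \defn{touches} a subtree $S$ of $T$ if $T_v$ meets $S$. For $A\subseteq V(G)$ and $i\in\ZZ$, define
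\[
\|A\|_{i,S}\coloneqq\sum_{v\in A,\ v\text{ touches }S}\omega(i-\lambda(v)).
\]
Let $\partial S$ be the set of vertices $v$ that touch $S$ but have $T_v\not\subseteq S$. Each such vertex is in the bag of a neighbour of $S$. By \eqref{Kernel}, one bag contributes at most $3k$ to the above sum. Hence
\begin{equation}\label{Boundary}
\|\partial S\|_{i,S}\leq6k\quad\text{for every slim subtree $S$ and every $i\in\ZZ$.}
\end{equation}

The following lemma is the enlargement step, performed in all layers at once.

\begin{lem}\label{Enlarge}
For every $A\subseteq V(G)$ there are sets $A^*\supseteq A$ and $J_i\subseteq V(T)$, for $i\in\ZZ$, such that $|A^*|\leq13|A|$ and for each $i\in\ZZ$:
\begin{enumerate}[\upshape(a)]
\item $W_x\cap(V_i\cup V_{i+1})\subseteq A^*$ for every $x\in J_i$;
\item each component $S$ of $T-J_i$ is slim and satisfies $\|A^*\|_{i,S}\leq277k$;
\item $\|A^*\|_{i,S}\leq241\|A\|_{i,S}+36k$ for every slim subtree $S$ of $T$.
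\end{enumerate}
\end{lem}

\begin{proof}
Choose a node $t(v)$ of $T_v$ for each $v\in A$. For $i\in\ZZ$ and $x\in V(T)$, let
\[
w_i(x)\coloneqq\sum_{v\in A,\ t(v)=x}\omega(i-\lambda(v)).
\]
Let $J_i$ be given by Lemma~\ref{Tree} for $w_i$ and $k$. Define
\[
A^*\coloneqq A\cup\bigcup_{j\in\ZZ}\ \bigcup_{x\in J_j}W_x\cap(V_j\cup V_{j+1}).
\]
Then (a) holds. By Lemma~\ref{Tree}(ii) and \eqref{Kernel},
\[
|A^*|\leq|A|+2k\sum_j|J_j|\leq|A|+4\sum_jw_j(T)\leq13|A|.
\]

Fix $i\in\ZZ$ and a slim subtree $S$. Consider $v\in A^*\setminus\partial S$ touching $S$, so $T_v\subseteq S$. Either $v\in A$ and $t(v)\in V(S)$, or $v\in W_x\cap(V_j\cup V_{j+1})$ for some $j$ and some $x\in J_j\cap V(S)$. Vertices of the first kind contribute at most $w_i(S)$ to $\|A^*\|_{i,S}$. A pair $(j,x)$ of the second kind contributes at most $k\omega(i-j)+k\omega(i-j-1)\leq5k\omega(i-j)$. The third inequality in \eqref{Kernel} gives $\sum_j\omega(i-j)w_j(S)\leq24w_i(S)$. By Lemma~\ref{Tree}(iii) and \eqref{Boundary},
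\[
\|A^*\|_{i,S}\leq 6k+w_i(S)+\sum_j5k\,\omega(i-j)\Big(\frac{2w_j(S)}{k}+2\Big)\leq241w_i(S)+36k.
\]
This implies (c), since $w_i(S)\leq\|A\|_{i,S}$. It also implies (b), since each component $S$ of $T-J_i$ is slim and has $w_i(S)\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Transverse}]
Let $L_0\coloneqq A_0^*$. Suppose that $L_0,\dots,L_d$ are defined, and that $U\coloneqq V(G)\setminus(L_0\cup\dots\cup L_d)$ is non-empty. Let $A_{d+1}\coloneqq N_G(L_d)\cap U$ if this set is non-empty. Otherwise let $A_{d+1}$ consist of one vertex of $U$. Put $L_{d+1}\coloneqq A_{d+1}^*\cap U$. This process ends with a layering of $G$, and $L_d\subseteq A_d^*\subseteq L_0\cup\dots\cup L_d$ for each $d$.

Let $P$ be a component of $G[L_{d+1}\cap(V_i\cup V_{i+1})]$. Let $J_i$ be the set given by Lemma~\ref{Enlarge} for $A_d$. Since $P$ is disjoint from $A_d^*$, property (a) shows that $T_v$ avoids $J_i$ for each $v\in P$. Since $P$ is connected, all these subtrees lie in one component $S$ of $T-J_i$. By (b), $S$ is slim and $\|L_d\|_{i,S}\leq277k$.

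Each neighbour $u$ of $P$ touches $S$ and has $\omega(i-\lambda(u))\geq\frac19$. So $P$ has at most $9\cdot277k\leq2500k$ neighbours in $L_d$.

Next we claim that $\|A_{d+1}\|_{i,S}\leq1114k\Delta$. This is clear if $|A_{d+1}|=1$. Otherwise each $v\in A_{d+1}$ has a neighbour $u\in L_d$, and $\omega(i-\lambda(v))\leq4\omega(i-\lambda(u))$. If $T_v\subseteq S$, then $u$ touches $S$. Each $u$ has at most $\Delta$ neighbours, so
\[
\|A_{d+1}\|_{i,S}\leq4\Delta\|L_d\|_{i,S}+\|\partial S\|_{i,S}\leq1108k\Delta+6k,
\]
which proves the claim. Now apply (c) to $A_{d+1}$ and the same slim subtree $S$. Each $v\in P$ is in $A_{d+1}^*$, touches $S$, and has $\omega(i-\lambda(v))\geq\frac14$. Therefore
\[
|P|\leq4\|A_{d+1}^*\|_{i,S}\leq4(241\cdot1114+36)k\Delta\leq2\cdot10^6k\Delta.\qedhere
\]
\end{proof}

The two layerings give each vertex a position in a square grid, which we colour like a brick wall.

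\begin{thm}\label{Layered}
For $k,\Delta\in\NN$, every graph of layered treewidth at most $k$ and maximum degree at most $\Delta$ is 3-colourable with clustering $4\cdot10^6k\Delta$.
\end{thm}

\begin{proof}
Let $(V_0,V_1,\dots)$ be a $k$-narrow layering. Apply Theorem~\ref{Transverse} with $A_0=\emptyset$ to the $2k$-narrow layering $(V_0\cup V_1,V_2\cup V_3,\dots)$. Note that $L_0=\emptyset$. Give each vertex of $L_d\cap V_i$ colour $1$ if $i\equiv2d\pmod4$, and colour $m(d)$ otherwise.

No edge between $L_d$ and $L_{d+1}$ is monochromatic, because $m(d)\neq m(d+1)$, and the values of $i$ receiving colour 1 in $L_d$ and in $L_{d+1}$ differ by at least 2. So each monochromatic component lies in one $L_d$, and hence within three consecutive layers $V_i$. These lie in two consecutive merged layers, so Theorem~\ref{Transverse} gives the stated bound.
\end{proof}

\section{Lower Bounds}

We next construct graphs showing that linear dependence on $\Delta$ is necessary. The construction is a two-dimensional version of the paths with dominated edges used in \cite{NSSW,UTW}. The use of Sperner's Lemma follows Hochberg, McDiarmid and Saks \cite{HMS}.

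\begin{lem}\label{Lower}
For all $k,q\in\NN$ there is a graph $G$ of layered treewidth at most $4k$ and maximum degree at most $13k^2q$, such that every 3-colouring of $G$ has a monochromatic component with at least $k^3q/81$ vertices. If $k=1$, then $G$ is $K_5$-minor-free.
\end{lem}

\begin{proof}
Let $n\coloneqq3k^3q$. Let $H$ be the triangular grid whose vertices are the triples $(x_1,x_2,x_3)$ of non-negative integers with sum $n$, where distinct triples are adjacent if they differ by at most 1 in each coordinate. Replace each vertex $x$ of $H$ by a $k$-clique $C_x$, and join $C_x$ completely to $C_y$ for each $xy\in E(H)$. For each inner face $xyz$ of $H$ and each triple in $C_x\times C_y\times C_z$, add $q$ new vertices adjacent to exactly that triple. This defines $G$.

Each vertex has degree at most $7k+6k^2q\leq13k^2q$. Put $C_x$ in layer $x_1$, and put each new vertex in the layer of one of its neighbours. Take the path of bags $\bigcup\{C_x:x_2\in\{j,j+1\}\}$ for $j=0,\dots,n-1$, and attach a leaf bag for each new vertex, consisting of that vertex and its three neighbours. Each bag has at most $\max\{2k,4\}$ vertices in each layer. If $k=1$, then $G$ is obtained from the planar graph $H$ by pasting copies of $K_4$ onto triangles, so $G$ has no $K_5$ minor.

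Consider a 3-colouring of $G$. Give each $x\in V(H)$ a colour that occurs at least $k/3$ times in $C_x$. If $H$ has a monochromatic component with at least $n/3$ vertices, then so does $G$, and we are done. Otherwise, for each monochromatic component of $H$, choose a vertex $x$ in it and an index $j$ with $x_j\geq n/3$. Then the $j$-th coordinate is positive throughout the component. Label all its vertices $j$.

By Sperner's Lemma, some inner face $xyz$ receives three different labels. Its vertices are pairwise adjacent and lie in different monochromatic components, so they have different colours. Thus at least $(k/3)^3$ triples in $C_x\times C_y\times C_z$ use all three colours. Each new vertex attached to such a triple lies in one of the three monochromatic components that meet the clique $C_x\cup C_y\cup C_z$. One of these components has at least $\frac13(k/3)^3q$ vertices.
\end{proof}

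Applying Lemma~\ref{Lower} with first parameter $1$ or $\lfloor k/4\rfloor$, and with $q$ as large as the degree bound allows, gives the following.

\begin{cor}\label{Tight}
There are $K_5$-minor-free graphs of maximum degree at most $\Delta$ for which every 3-colouring has a monochromatic component of size $\Omega(\Delta)$. For $k\geq4$ and $\Delta\geq k^2$, there are graphs of layered treewidth at most $k$ and maximum degree at most $\Delta$ for which every 3-colouring has a monochromatic component of size $\Omega(k\Delta)$.
\end{cor}

\section{Excluding a Minor}

This section proves our main result.

\begin{thm}\label{MinorFree}
For every $h\in\NN$ there is a constant $c$ such that, for every $\Delta\in\NN$, every $K_h$-minor-free graph of maximum degree at most $\Delta$ is 3-colourable with clustering $c\Delta$. For $h\geq5$, this is best possible up to the value of $c$.
\end{thm}

The lower bound is in Corollary~\ref{Tight}. The upper bound uses the following known consequence of the graph minor structure theorem.

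\begin{thm}[\cite{RS,DMW,JW,Mader}]\label{Structure}
For every $h\in\NN$ there exists $a\in\NN$ such that every $K_h$-minor-free graph has a tree-decomposition $(W_z:z\in V(T))$ with the following properties. Every adhesion set has size at most $a$. For each node $z$ there is a set $D_z\subseteq W_z$ of size at most $a$, such that the graph $H_z$ obtained from the torso at $z$ by deleting $D_z$ has layered treewidth at most $a$, and every minor $H$ of $H_z$ satisfies $|E(H)|\leq a|V(H)|$.
\end{thm}

Indeed, Robertson and Seymour \cite{RS} provide a tree-decomposition whose torsos are almost-embeddable, with parameters depending only on $h$. Let $D_z$ be the apex set of the torso at $z$. Almost-embeddable graphs without apex vertices have bounded layered treewidth \cite{DMW}. Almost-embeddable graphs also exclude a fixed complete minor \cite{JW}. This bounds the size of the adhesion sets and, by Mader's theorem \cite{Mader}, the density of minors.

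We first colour a single torso. Two sets are prescribed, and one of them must have no further neighbours of its own colour.

\begin{lem}\label{Torso}
Let $a,\Delta'\in\NN$. Let $\Gamma$ be a graph of layered treewidth at most $a$ and maximum degree at most $\Delta'$, such that every minor $H$ of $\Gamma$ satisfies $|E(H)|\leq a|V(H)|$. For all $X,Y\subseteq V(\Gamma)$, there is a layering $(L_0,L_1,\dots)$ and a 3-colouring of $\Gamma$ such that:
\begin{enumerate}[\upshape(1)]
\item $X\cup Y\subseteq L_0$ and $|L_0|\leq26|X|+13|Y|$;
\item $X$ is coloured $1$, $L_0\setminus X$ is coloured $2$, and each vertex of $L_d$ is coloured $1$ or $m(d)$;
\item no vertex of $N_\Gamma(X)$ is coloured $1$;
\item each monochromatic component lies in one layer $L_d$, and if $d\geq1$, then it has at most $5\cdot10^7a^2\Delta'$ vertices and at most $6\cdot10^4a^2$ neighbours in $L_{d-1}$.
\end{enumerate}
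\end{lem}

\begin{proof}
Take an $a$-narrow layering of $\Gamma$, and merge its layers in consecutive groups of $6a$ to form \defn{bands} $U_0,U_1,\dots$. A \defn{crossing} is a path in some $\Gamma[U_b\cap N_\Gamma(X)]$ from the first layer of $U_b$ to the last. A crossing meets $6a$ layers, while each vertex of $X$ has neighbours in at most three layers. So each crossing has at least $2a$ neighbours in $X$.

Given $q$ disjoint crossings, contract each to a vertex and delete all other vertices outside $X$. The resulting minor shows that $2aq\leq a(q+|X|)$, so $q\leq|X|$. By Menger's Theorem, applied in each band, some set $B$ of at most $|X|$ vertices meets every crossing.

Merging the bands in consecutive groups of four gives a $24a^2$-narrow layering. Apply Theorem~\ref{Transverse} to it with $A_0\coloneqq X\cup Y\cup B$. The resulting layering $(L_0,L_1,\dots)$ satisfies (1). Colour $L_0$ as required by (2). For $d\geq1$, give a vertex $v\in L_d\cap U_b$ colour $1$ if $b\equiv2d\pmod4$ and $v\notin N_\Gamma(X)$, and colour $m(d)$ otherwise. Then (2) and (3) hold.

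A monochromatic edge between $L_d$ and $L_{d+1}$ would have colour 1. For $d=0$ this contradicts (3). For $d\geq1$ its ends would lie in bands that are neither equal nor consecutive. So each monochromatic component $P$ lies in one layer $L_d$.

Suppose that $d\geq1$. If $P$ has colour 1, then it lies in one band. Now say $P$ has colour $m(d)$, and let $b\equiv2d\pmod4$. Then $P\cap U_b\subseteq N_\Gamma(X)\setminus B$. So $P$ cannot meet both $U_{b-1}$ and $U_{b+1}$, as otherwise it would contain a crossing that avoids $B$. In both cases $P$ lies within five consecutive bands, and hence within two consecutive groups of four. Theorem~\ref{Transverse} with $k=24a^2$ now gives (4).
\end{proof}

The next lemma is the induction hypothesis for Theorem~\ref{MinorFree}. As in \cite{UTW}, a prescribed set $R$ grows by only a constant factor. The second set $R'$ is needed because an adhesion set may receive all three colours. It is essential that the bound on $|X|$ does not depend on $|R'|$.

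\begin{lem}\label{Induction}
Let $h,\Delta\in\NN$, and let $a$ be given by Theorem~\ref{Structure}. Let $G$ be a $K_h$-minor-free graph of maximum degree at most $\Delta$. Let $R,R'\subseteq V(G)$ with $|R|\leq3a\Delta$ and $|R'|\leq2a\Delta$. Then there is a set $X$ with $R\subseteq X\subseteq V(G)$ and $|X|\leq7a|R|$, and a 3-colouring of $G$ with clustering $10^8a^3\Delta$, such that:
\begin{enumerate}[\upshape(i)]
\item $X$ is coloured $1$, and no vertex of $N_G(X)$ is coloured $1$;
\item $R'\setminus X$ is coloured $2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|V(G)|$, the empty graph being trivial. For a given graph $G$, it suffices to treat the case $R\neq\emptyset$. Indeed, if $R=\emptyset$, then apply that case to the pair $(R',\emptyset)$, with any single vertex in place of $R'$ if $R'$ is empty. Then swap colours 1 and 2, and take $X\coloneqq\emptyset$. So assume that $R\neq\emptyset$.

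\medskip
\textbf{Step 1. Choosing $X$.}
Take the tree-decomposition and the sets $D_z$ from Theorem~\ref{Structure}. For each vertex of $R$, select a node whose bag contains it. Let $T'$ be the minimal subtree of $T$ containing the selected nodes. Let $Z$ consist of the selected nodes and the nodes of degree at least 3 in $T'$. Then $|Z|\leq2|R|$. Since $T'$ is a subdivision of a tree on $Z$, at most $4|R|$ edges of $T'$ have an end in $Z$. Let $X$ be the union of $R$, the adhesion sets of these edges, and the sets $D_z$ with $z\in Z$. Thus
\[
|X|\leq|R|+4a|R|+2a|R|\leq7a|R|\leq21a^2\Delta.
\]
Give $X$ colour 1.

A \defn{flap} is a component of $G-\bigcup_{z\in Z}W_z$. The nodes whose bags meet a flap $F$ lie in one component of $T-Z$, and this component has at most two neighbours in $Z$. So $|N_G(F)|\leq2a$. Say that $F$ \defn{belongs to} $z\in Z$ if $F$ has a neighbour in $W_z\setminus X$.

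Consider $u\in W_z\setminus X$, where $z\in Z$. The subtree $T_u$ contains no edge of $T'$ incident to $z$. So $T_u-z$ lies in components of $T-z$ that avoid $T'$. This has three consequences:
\begin{itemize}
\item $u$ lies in no bag $W_{z'}$ with $z'\in Z\setminus\{z\}$;
\item each neighbour of $u$ lies in $W_z$ or in a flap belonging to $z$;
\item if a flap $F$ belongs to $z$, then $N_G(F)$ lies in the adhesion set of one edge at $z$. In particular, $|N_G(F)|\leq a$, and $F$ belongs to no other node.
\end{itemize}

A flap is \defn{ordinary} if it belongs to some $z\in Z$, has no neighbour in $D_z$, and contains no vertex of $R'$. All other flaps are \defn{special}. At most $|D_z|\Delta+|R'|\leq3a\Delta$ special flaps belong to any one node $z$.

\medskip
\textbf{Step 2. Colouring the bags.}
Fix $z\in Z$. Obtain $\Gamma_z$ from $G[W_z\setminus D_z]$ by making $N_G(F)\setminus D_z$ a clique, for each flap $F$ belonging to $z$. Then $\Gamma_z$ is a subgraph of $H_z$. Each edge of $G$ at a vertex $v$ gives rise to at most $a$ edges of $\Gamma_z$ at $v$, so $\Gamma_z$ has maximum degree at most $a\Delta$. Let $Y_z$ be the set of vertices of $\Gamma_z$ that lie in $R'$, or in $N_G(D_z)$, or in $N_G(F)$ for a special flap $F$ belonging to $z$. Then
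\[
|Y_z|\leq2a\Delta+a\Delta+3a^2\Delta\leq6a^2\Delta.
\]
Apply Lemma~\ref{Torso} to $\Gamma_z$ with the sets $X\cap V(\Gamma_z)$ and $Y_z$. We obtain a colouring of $\Gamma_z$ and a layering $(L^z_0,L^z_1,\dots)$ with
\[
|L^z_0|\leq(26\cdot21+13\cdot6)a^2\Delta=624a^2\Delta.
\]
These colourings are consistent for different $z$, since the graphs $\Gamma_z$ overlap only in $X$.

\medskip
\textbf{Step 3. Colouring the flaps.}
Consider a flap $F$.

\textbf{Case 1.} $F$ is special:
Let $Q\coloneqq N_G(F)\setminus X$. If $F$ belongs to no node, then $Q=\emptyset$. If $F$ belongs to $z$, then $Q\subseteq L_0^z\setminus X$ and $|Q|\leq a$. In either case $Q$ is coloured 2. Define
\[
G_F\coloneqq G[F\cup Q],\qquad R_F\coloneqq Q\cup(R'\cap F),\qquad R'_F\coloneqq F\cap N_G(X).
\]
Then $|R_F|\leq a+2a\Delta\leq3a\Delta$ and $|R'_F|\leq|N_G(F)|\Delta\leq2a\Delta$. Since $G_F$ avoids the non-empty set $X$, induction applies to $(G_F,R_F,R'_F)$. Let $X_F$ be the resulting set, and rename the colours $1,2,3$ as $2,3,1$ respectively. Then $X_F$ is coloured 2, which agrees with the colouring of $Q$. Use this colouring on $F$.

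Now $R'\cap F$ is coloured 2, and each vertex of $F\cap N_G(X)$ is coloured 2 or 3. So a monochromatic edge leaving $F$ has its outer end in $Q$. By (i) for $G_F$, its inner end is in $X_F$.

\textbf{Case 2.} $F$ is ordinary and belongs to $z$:
Here $N_G(F)$ is a non-empty clique of $\Gamma_z$. Let $d$ be least such that $N_G(F)$ meets $L^z_d$. Then $N_G(F)\subseteq L^z_d\cup L^z_{d+1}$. Define
\[
G_F\coloneqq G[F],\qquad R_F\coloneqq F\cap N_G(L^z_d),\qquad R'_F\coloneqq F\cap N_G(L^z_{d+1}).
\]
Both sets have size at most $a\Delta$, so induction applies to $(G_F,R_F,R'_F)$. Let $X_F$ be the resulting set, rename the colours $1,2,3$ as $m(d+1),m(d),1$ respectively, and use this colouring on $F$.

Consider an edge $uv$ with $u\in F$ and $v\notin F$. If $u\notin X_F$, then $u\notin R_F$, so $v\in L^z_{d+1}$ and $u\in R'_F\setminus X_F$. Thus $u$ has colour $m(d)$, which does not occur in $L^z_{d+1}$. If $u\in X_F$, then $u$ has colour $m(d+1)$, which does not occur in $L^z_d$. Hence $u$ is not coloured 1, and if $uv$ is monochromatic, then $u\in X_F$ and $v\in L^z_{d+1}$.

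\medskip
\textbf{Step 4. Verifying (i) and (ii).}
By Step 3, no vertex in a flap with a neighbour in $X$ is coloured 1. Now let $u\in W_z\setminus X$ have a neighbour $x\in X$, where $z\in Z$. Flaps avoid $X$, so $x\in W_z$. If $x\in D_z$, then $u\in Y_z$ and $u$ is coloured 2. Otherwise $ux\in E(\Gamma_z)$, and $u$ is not coloured 1 by Lemma~\ref{Torso}(3). This proves (i). Each vertex of $R'\setminus X$ lies in some $Y_z\setminus X$ or in a special flap, so it is coloured 2. This proves (ii).

\medskip
\textbf{Step 5. Bounding the clustering.}
Let $C$ be a monochromatic component of $G$. If $C$ meets $X$, then $C\subseteq X$ by (i), so $|C|\leq21a^2\Delta$. If $C$ lies in a flap, then $|C|\leq10^8a^3\Delta$ by induction.

Otherwise $C$ avoids $X$ and meets $W_z$ for some $z\in Z$. By Step 1, $C$ lies in the union of $W_z\setminus X$ and the flaps belonging to $z$. Let $P\coloneqq C\cap W_z$. A path through a flap between two vertices of $P$ can be replaced by an edge of $\Gamma_z$. So $P$ lies in one monochromatic component of $\Gamma_z$, and hence in one layer.

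Suppose that $C$ meets a flap $F$. Each component of $G[C\cap F]$ is joined to $P$ by a monochromatic edge, whose end in $F$ lies in $X_F$ by Step 3. By (i) for $G_F$, we have $C\cap F\subseteq X_F$. Therefore
\begin{equation}\label{Growth}
|C|\leq|P|+7a\sum_{F\text{ meets }C}|R_F|.
\end{equation}

First suppose that $P\subseteq L^z_0$. By Case 2, each flap meeting $C$ is special. There are at most $3a\Delta$ such flaps, and $|R_F|\leq a+|R'\cap F|$ for each of them. By \eqref{Growth},
\[
|C|\leq624a^2\Delta+7a(3a^2\Delta+2a\Delta)\leq659a^3\Delta.
\]

Now suppose that $P\subseteq L^z_{d+1}$ for some $d\geq0$. By Case 1, each flap $F$ meeting $C$ is ordinary. By Case 2, it was coloured using this same value of $d$. So each vertex of $R_F$ is adjacent in $G$ to a vertex of $N_G(F)\cap L^z_d$. The latter vertex is adjacent to $P$ in $\Gamma_z$, because $N_G(F)$ is a clique of $\Gamma_z$ that meets $P$. By Lemma~\ref{Torso}(4), at most $6\cdot10^4a^2$ vertices of $L^z_d$ are adjacent to $P$ in $\Gamma_z$. Each has degree at most $\Delta$ in $G$, and the sets $R_F$ are pairwise disjoint. By \eqref{Growth} and Lemma~\ref{Torso}(4) with $\Delta'=a\Delta$,
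\[
|C|\leq5\cdot10^7a^3\Delta+7a\cdot6\cdot10^4a^2\Delta\leq10^8a^3\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MinorFree}]
Lemma~\ref{Induction} with $R=R'=\emptyset$ gives the upper bound with $c=10^8a^3$. Corollary~\ref{Tight} gives the lower bound.
\end{proof}

Liu and Oum \cite{LO} proved that three colours also suffice for graphs of bounded degree that exclude a fixed odd minor. Our proof does not cover such graphs, since they need not have the decomposition in Theorem~\ref{Structure}. We do not know whether clustering $O(\Delta)$ is possible in that setting.

\section{Graph Drawings}

A graph is \defn{$(g,p)$-planar} if it can be drawn on a surface of Euler genus at most $g$ so that each edge is in at most $p$ crossings. Even the $(0,1)$-planar graphs contain every complete graph as a minor, so Theorem~\ref{MinorFree} does not apply to them. However, Dujmovi\'c, Eppstein and Wood \cite{DEW} proved that every $(g,p)$-planar graph has layered treewidth at most $(4g+6)(p+1)$. So Theorem~\ref{Layered} gives the following result, which improves the quadratic dependence on $\Delta$ in \cite{DEMWW}.

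\begin{cor}\label{Drawings}
Every $(g,p)$-planar graph of maximum degree at most $\Delta$ is 3-colourable with clustering $O((g+1)(p+1)\Delta)$.
\end{cor}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0.2ex}

\bibitem{ADOV} N.~Alon, G.~Ding, B.~Oporowski and D.~Vertigan. Partitioning into graphs with only small components. \emph{J. Combin. Theory Ser. B} 87, 2003.

\bibitem{UTW} R.~Campbell, K.~Clinch, M.~Distel, J.~P.~Gollin, K.~Hendrey, R.~Hickingbotham, T.~Huynh, F.~Illingworth, Y.~Tamitegama, J.~Tan and D.~R.~Wood. Product structure of graph classes with bounded treewidth. arXiv:2206.02395, 2022.

\bibitem{CG} B.~Chazelle and L.~J.~Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica} 1, 1986.

\bibitem{DO} G.~Ding and B.~Oporowski. Some results on tree decomposition of graphs. \emph{J. Graph Theory} 20, 1995.

\bibitem{DEW} V.~Dujmovi\'c, D.~Eppstein and D.~R.~Wood. Structure of graphs with locally restricted crossings. \emph{SIAM J. Discrete Math.} 31, 2017.

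\bibitem{DEMWW} V.~Dujmovi\'c, L.~Esperet, P.~Morin, B.~Walczak and D.~R.~Wood. Clustered 3-colouring graphs of bounded degree. \emph{Combin. Probab. Comput.} 31, 2022. arXiv:2002.11721.

\bibitem{DEMW} V.~Dujmovi\'c, L.~Esperet, P.~Morin and D.~R.~Wood. Proof of the Clustered Hadwiger Conjecture. In \emph{Proc. FOCS}, 2023. arXiv:2306.06224.

\bibitem{DJMMW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin and D.~R.~Wood. Bounded-degree planar graphs do not have bounded-degree product structure. \emph{Electron. J. Combin.} 31, 2024.

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin and D.~R.~Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127, 2017.

\bibitem{EJ} L.~Esperet and G.~Joret. Colouring planar graphs with three colours and no large monochromatic components. \emph{Combin. Probab. Comput.} 23, 2014.

\bibitem{HMS} R.~Hochberg, C.~McDiarmid and M.~Saks. On the bandwidth of triangulated triangles. \emph{Discrete Math.} 138, 1995.

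\bibitem{JW} G.~Joret and D.~R.~Wood. Complete graph minors and the graph minor structure theorem. \emph{J. Combin. Theory Ser. B} 103, 2013.

\bibitem{KMRV} J.~Kleinberg, R.~Motwani, P.~Raghavan and S.~Venkatasubramanian. Storage management for evolving databases. In \emph{Proc. FOCS}, 1997.

\bibitem{LMST} N.~Linial, J.~Matou\v{s}ek, O.~Sheffet and G.~Tardos. Graph colouring with no large monochromatic components. \emph{Combin. Probab. Comput.} 17, 2008.

\bibitem{LO} C.-H.~Liu and S.~Oum. Partitioning $H$-minor free graphs into three subgraphs with no large components. \emph{J. Combin. Theory Ser. B} 128, 2018.

\bibitem{LW} C.-H.~Liu and D.~R.~Wood. Clustered coloring of graphs with bounded layered treewidth and bounded degree. \emph{European J. Combin.} 122, 2024.

\bibitem{Mader} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.} 174, 1967.

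\bibitem{NSSW} S.~Norin, A.~Scott, P.~Seymour and D.~R.~Wood. Clustered colouring in minor-closed classes. \emph{Combinatorica} 39, 2019.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.

\end{thebibliography}
}
\end{document}
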